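\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ls}{\lesssim}
\newcommand{\ez}{\epsilon}
\newcommand{\wz}{\widetilde}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cd}{\mathcal D}
\newcommand{\ci}{\mathcal I}
\newcommand{\cl}{\mathcal L}

\begin{document}

\title{\bf Compactly Supported Orthonormal Wavelets for Besov-Type and
Triebel--Lizorkin-Type Spaces Associated with Heat Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a nonnegative self-adjoint operator on a doubling, reverse doubling and non-collapsing metric measure space, with a sub-Gaussian, H\"older continuous and conservative heat kernel. Liu, Yang and Yuan characterized the Besov-type and Triebel--Lizorkin-type spaces of $L$ by a redundant pair of frames. Under the same assumptions, and for all indices, we replace these frames by an orthonormal basis of compactly supported wavelets. For any prescribed order, a wavelet of small scale $r$ is supported in a ball of radius $Cr(\log\log\frac1r)^{1/\kappa}$, where $\kappa$ is the reverse doubling exponent. This bound is optimal in every integer dimension $\kappa\ge3$, so the literal analogue of Daubechies' theorem fails for general heat kernels. We also give a necessary and sufficient condition for supports of radius $Cr$ to be possible. It holds, for instance, on the Sierpi\'nski gasket.
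\end{abstract}

\section{Introduction}

Decompositions into simple building blocks are among the main tools of the theory of function spaces. On $\mathbb R^n$ the standard of comparison is set by the wavelets of Daubechies \cite{Dau}. They are orthonormal, they have any prescribed finite smoothness, and a wavelet of scale $r$ is supported in a ball of radius $Cr$. They identify the Besov and Triebel--Lizorkin spaces, and also the larger scales of Besov-type and Triebel--Lizorkin-type spaces \cite{YSY}, with spaces of sequences. We determine how much of this survives for an operator that is known only through its heat kernel.

The setting is that of Liu, Yang and Yuan \cite{LYY}. Let $(M,\rho)$ be a complete, locally compact metric space with a regular Borel measure $\mu$, and write $|\Omega|:=\mu(\Omega)$. We assume that $|B(x,2r)|\le C|B(x,r)|$ for all $r$, that $|B(x,2r)|\ge(1+c)|B(x,r)|$ for $r\le\frac13\diam M$, and that $\inf_x|B(x,1)|>0$. We fix any exponents $d\ge\kappa>0$ for which
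\begin{equation}\label{vol}
c\Big(\frac Rr\Big)^{\kappa}\le\frac{|B(x,R)|}{|B(x,r)|}\le C\Big(\frac Rr\Big)^{d},\qquad 0<r\le R\le\diam M.
\end{equation}
Let $L$ be a nonnegative self-adjoint operator on $L^2(M)$ with a symmetric heat kernel $p_t$. For some $\beta\ge2$ and $\alpha>0$, and with
$$\mathcal G_t(x,y):=\frac{\exp(-c[t^{-1/\beta}\rho(x,y)]^{\beta/(\beta-1)})}{\sqrt{|B(x,t^{1/\beta})|\,|B(y,t^{1/\beta})|}},$$
we require the following for $t\in(0,1]$:
\begin{enumerate}
\item[\bf(UE)] $|p_t(x,y)|\le C\mathcal G_t(x,y)$;
\item[\bf(HE)] $|p_t(x,y)-p_t(x,y')|\le C[t^{-1/\beta}\rho(y,y')]^\alpha\mathcal G_t(x,y)$ when $\rho(y,y')\le t^{1/\beta}$;
\item[\bf(SC)] $\int_Mp_t(x,y)\,d\mu(y)=1$.
\end{enumerate}

For $\beta=2$, Coulhon, Kerkyacharian and Petrushev \cite{CKP,KP} constructed band-limited frames for the Besov and Triebel--Lizorkin spaces of $L$. Liu, Yang and Yuan introduced the spaces $B^{s,\tau}_{p,q}(M)$ and $F^{s,\tau}_{p,q}(M)$ for all $\beta\ge2$. Their frame characterization \cite[Theorems 6.1 and 6.5]{LYY} exhibits each of these as a retract of a sequence space, by means of two different systems which are redundant and have no support restriction. Later work added continuous characterizations \cite{HH}, weakened the assumptions on $L$ \cite{BBD,DLSY}, and produced a self-dual frame in the Dunkl setting \cite{Bui}. Two results are closest to ours. Dekel, Kerkyacharian, Kyriazis and Petrushev \cite{DKKP} obtained compactly supported frames for $\beta=2$ and $\tau=0$. These remain redundant, and the dual frame, which comes from inverting an operator, has no support restriction. Auscher and Hyt\"onen \cite{AH} constructed orthonormal wavelets on every space of homogeneous type. These have exponential decay and a H\"older regularity of low order, so they only reach small $|s|$.

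Our aim is to obtain orthonormality, compact support and arbitrary order at once. Theorem \ref{main} does so with no additional assumption. The wavelets $\psi_\lambda$ are indexed like the Haar system, they give an isomorphism of each space onto a sequence space, and those of small scale $r_\lambda$ satisfy
\begin{equation}\label{loglog}
\diam\supp\psi_\lambda\le Cr_\lambda\Big(\log\log\frac1{r_\lambda}\Big)^{1/\kappa}.
\end{equation}
At the cost of a further factor that grows as slowly as we please, one basis serves all indices. One would like to have $Cr_\lambda$ in \eqref{loglog}, but this is false in general. Theorem \ref{sharp} gives, for each integer $d\ge3$, a space with $\kappa=d$ and Gaussian heat kernel bounds on which \eqref{loglog} cannot be improved. Theorem \ref{crit} identifies the cause. The size of the supports is governed by the number of functions needed to play the part of Taylor polynomials on a ball of radius $r$. This number is always $O(\log\log\frac1r)$, and it need not be bounded.

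Several ideas in the proofs come from elsewhere. Lemma \ref{trunc}(iii) adapts the block decomposition of quantum dynamics due to Osborne \cite{Os} and to Haah, Hastings, Kothari and Low \cite{HHKL}. The alternation of smoothing and truncation in Lemma \ref{param} follows Rogers, Strichartz and Teplyaev \cite{RST}. The determinant argument in Proposition \ref{taylor} is in the spirit of Colding and Minicozzi \cite{CM} and Kleiner \cite{Kl}. Donovan, Geronimo and Hardin \cite{DGH} used spare dimensions to reconcile orthogonality with compact support, and swaps with an auxiliary system appear in \cite{ANW}. Orders that grow with the level are familiar from nonstationary wavelets \cite{CD}. The example in Section \ref{s6} exchanges slow and fast Fourier modes, as do counterexamples to unique continuation \cite{Mi}.

The plan is the following. Section \ref{s2} contains the definitions and the three theorems. Section \ref{s3} develops the functional calculus with finite propagation and the substitute for Taylor polynomials. The wavelets are constructed in Section \ref{s4}, and the function spaces are characterized in Section \ref{s5}. Section \ref{s6} proves the lower bounds and discusses examples.

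We end with some notation. We put $H:=L^2(M)$, write $\|\cdot\|$ for its norm and for the operator norm, and let $P_Y$ be the orthogonal projection onto $Y$. An operator defined on a subspace is extended by zero on the orthogonal complement. The \emph{polar part} of an invertible $Z$ is the unitary $Z(Z^*Z)^{-1/2}$. We also put
$$\Pi_t:=\chi_{[0,1]}(t^\beta L),\qquad \|f\|_{H^s}:=\|(I+L)^{s/\beta}f\|.$$
A constant is \emph{structural} if it depends only on the data above. In Sections \ref{s3} and \ref{s4} the letters $C,c$ denote structural constants, and subscripts indicate further dependence.

\section{Besov-type and Triebel--Lizorkin-type spaces}\label{s2}

In this section we recall the spaces and state the results. By Christ \cite[Theorem 11]{Ch}, there are $\delta\in(0,1)$, $\eta>0$ and nested partitions $\cq_k$, $k\in\mathbb Z$, of $M$ (up to null sets) with the following properties. Each $Q\in\cq_k$, called a \emph{cube of side $\delta^k$}, contains a ball $B(x_Q,c\delta^k)$, has diameter at most $C\delta^k$, and satisfies
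\begin{equation}\label{bdry}
|\{x\in Q:\ \rho(x,M\setminus Q)\le u\delta^k\}|\le Cu^\eta|Q|,\qquad u>0.
\end{equation}
Let $\mathbb E_r$ be the operator of averaging over the cubes of side $r$. The \emph{Haar basis} $\{h_\lambda\}_{\lambda\in\Lambda}$ of $H$ consists of the functions $|Q|^{-1/2}\chi_Q$ with $Q\in\cq_0$ and, for each $Q\in\cq_k$ with $k\ge0$, an orthonormal basis of the functions on $Q$ that have mean zero and are constant on the children of $Q$. We write $Q_\lambda$, $x_\lambda$ and $r_\lambda$ for the cube of $h_\lambda$, its center and its side. Each cube carries boundedly many indices.

As in \cite[Section 2.2]{LYY}, $\cd(M)$ is the space of all $\phi$ such that every $L^m\phi$ is bounded and decays faster than any power of $1+\rho(\cdot,x_0)$, where $x_0$ is a fixed point, and $\cd'(M)$ is its dual. Let $\Phi_0,\Phi$ be real, even and smooth. On $[0,\infty)$, let them be supported in $[0,\delta^{-\beta/2}]$ and $[\delta^{\beta/2},\delta^{-\beta/2}]$, and have no zeros in $[0,\delta^{-3\beta/8}]$ and $[\delta^{3\beta/8},\delta^{-3\beta/8}]$, respectively. Put $\Delta_0:=\Phi_0(\sqrt L)$ and $\Delta_k:=\Phi(\delta^{k\beta/2}\sqrt L)$ for $k\ge1$.

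\begin{defn}\label{spaces}
Let $s\in\mathbb R$, $\tau\in[0,\infty)$ and $p,q\in(0,\infty]$. Let $\|\{g_k\}_{k\ge0}\|_{\mathbf X}$ be one of
$$\sup_{l\in\mathbb Z,\,Q\in\cq_l}\frac1{|Q|^\tau}\Big(\sum_{k\ge l\vee0}\|g_k\|_{L^p(Q)}^q\Big)^{1/q},\qquad
\sup_{l\in\mathbb Z,\,Q\in\cq_l}\frac1{|Q|^\tau}\Big\|\Big(\sum_{k\ge l\vee0}|g_k|^q\Big)^{1/q}\Big\|_{L^p(Q)},$$
with $p<\infty$ in the second case. Let $w_k(x)$ be either $\delta^{-ks}$ or $|B(x,\delta^k)|^{-s/d}$. The spaces $\mathbf A\subset\cd'(M)$ and $\mathbf a\subset\mathbb C^\Lambda$ are defined by the finiteness of
$$\|f\|_{\mathbf A}:=\|\{w_k\Delta_kf\}_k\|_{\mathbf X},\qquad
\|\{c_\lambda\}\|_{\mathbf a}:=\Big\|\Big\{w_k\sum_{r_\lambda=\delta^k}|c_\lambda|\,|Q_\lambda|^{-1/2}\chi_{Q_\lambda}\Big\}_k\Big\|_{\mathbf X}.$$
The four choices give the spaces $B^{s,\tau}_{p,q}(M)$, $\wz B^{s,\tau}_{p,q}(M)$, $F^{s,\tau}_{p,q}(M)$ and $\wz F^{s,\tau}_{p,q}(M)$ of \cite{LYY}.
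\end{defn}

\begin{defn}
A \emph{wavelet basis of order $N$} is an orthonormal basis $\{\psi_\lambda\}_{\lambda\in\Lambda}$ of $H$ such that, uniformly in $\lambda$, $u\ge1$ and $t\in(0,1]$,
\begin{equation}\label{order}
\|\psi_\lambda\|_{L^2(M\setminus B(x_\lambda,ur_\lambda))}\ls u^{-N},\quad
\|\Pi_t\psi_\lambda\|\ls\Big(\frac{r_\lambda}t\Big)^N,\quad
\|(I-\Pi_t)\psi_\lambda\|\ls\Big(\frac t{r_\lambda}\Big)^N.
\end{equation}
A \emph{gauge} is a nonincreasing function $\nu:(0,1]\to[1,\infty)$ with $\nu(r/2)/\nu(r)\to1$ as $r\to0$. The basis has \emph{support ratio $\nu$} if, for some $C$, $\supp\psi_\lambda\subset B(x_\lambda,Cr_\lambda\nu(r_\lambda))$ for all $\lambda$. We put
$$\nu_*(r):=\log\log(e^e/r).$$
\end{defn}

The three conditions in \eqref{order} express concentration, cancellation and smoothness.

\begin{thm}\label{main}
\begin{enumerate}
\item[\rm(i)] For each $N$ there is a wavelet basis of order $N$ with support ratio $\nu_*^{1/\kappa}$. For each unbounded gauge $\omega$ there is a single wavelet basis of every order with support ratio $\omega\nu_*^{1/\kappa}$.
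\item[\rm(ii)] For each space $\mathbf A$ in Definition \ref{spaces} there is $N_0$ such that, for every wavelet basis of order $N\ge N_0$, the maps
$$f\mapsto\{\langle f,\psi_\lambda\rangle\}_{\lambda\in\Lambda}\qquad\text{and}\qquad\{c_\lambda\}_{\lambda\in\Lambda}\mapsto\sum_{\lambda\in\Lambda} c_\lambda\psi_\lambda$$
are mutually inverse isomorphisms between $\mathbf A$ and $\mathbf a$. The series converges unconditionally in $\cd'(M)$.
\end{enumerate}
\end{thm}

The pairing in (ii) is the extension \eqref{pair} of the inner product. The next theorem shows that the support ratio $\nu_*^{1/\kappa}$ is optimal, even if only one Sobolev space is to be characterized and the index set is arbitrary.

\begin{thm}\label{sharp}
Let $d\ge3$ be an integer and $s>d/2$. There is a quadruple $(M,\rho,\mu,L)$ satisfying our assumptions, with $\beta=2$ and $|B(x,r)|\sim r^d$, which has the following property. If $\{\psi_\lambda\}$ is any orthonormal basis of $H$, and $r_\lambda\in(0,1]$ are any numbers such that
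\begin{equation}\label{sob}
\|f\|_{H^s}^2\sim\sum_\lambda r_\lambda^{-2s}|\langle f,\psi_\lambda\rangle|^2,\qquad f\in H,
\end{equation}
then
$$\limsup_{r_\lambda\to0}\frac{\diam\supp\psi_\lambda}{r_\lambda\,\nu_*(r_\lambda)^{1/d}}>0.$$
\end{thm}

For an individual operator the answer depends on the following condition, in which $\nu$ is a gauge.
\begin{enumerate}
\item[$\mathbf{(T_\nu)}$] For each $N$ and each ball $B$ of radius $r\le1$ there is a subspace $Y\subset L^2(B)$ with $\dim Y\le C_N\nu(r)$ such that
$$\dist(\chi_Bf,Y)\le C_N(r/t)^N\|f\|\qquad\text{for all }t\in(0,1]\text{ and }f\in\Pi_tH.$$
\end{enumerate}

\begin{thm}\label{crit}
\begin{enumerate}
\item[\rm(i)] If $\mathbf{(T_\nu)}$ holds, then Theorem \ref{main}(i) holds with $\nu$ in place of $\nu_*$.
\item[\rm(ii)] If for each $N$ there is a wavelet basis of order $N$ with support ratio $\nu^{1/d}$, then $\mathbf{(T_\nu)}$ holds.
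\end{enumerate}
In particular, wavelet bases of arbitrarily high order with $\supp\psi_\lambda\subset B(x_\lambda,Cr_\lambda)$ exist if and only if $\mathbf{(T_\nu)}$ holds with $\nu\equiv1$. If $\kappa=d$, the equivalence holds for every gauge.
\end{thm}

\section{Smooth functional calculus}\label{s3}

This section prepares the analytic tools. Put
$$D_{t,\sigma}(x,y):=(|B(x,t)|\,|B(y,t)|)^{-1/2}[1+\rho(x,y)/t]^{-\sigma}.$$
By \cite[Proposition 2.10]{LYY}, if $g\in C_c^\infty([0,\infty))$, $t\in(0,1]$, $\sigma>0$ and $\rho(x,x')\le t$, then the kernel $g_t$ of $g(t^\beta L)$ satisfies
\begin{equation}\label{ker}
\begin{gathered}
|g_t(x,y)|\le C_{g,\sigma}D_{t,\sigma}(x,y),\qquad\int_Mg_t(x,y)\,d\mu(y)=g(0),\\
|g_t(x,y)-g_t(x',y)|\le C_{g,\sigma}[\rho(x,x')/t]^\alpha D_{t,\sigma}(x,y).
\end{gathered}
\end{equation}
Fix a smooth $\varphi$ with $\chi_{[0,1]}\le\varphi\le\chi_{[0,2]}$ on $[0,\infty)$, and put $S_t:=\varphi(t^\beta L)$. Then $S_t\Pi_t=\Pi_t$ and $\Pi_{t/2}S_t=S_{t/2}S_t=S_t$.

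\subsection{Operators of finite propagation}

An operator $T$ has \emph{propagation at most $a$} if $\chi_\Omega T\chi_{\Omega'}=0$ whenever $\rho(\Omega,\Omega')>a$. Propagation is subadditive under products. We say that $T$ is \emph{localized at scale $r$} if, for each $k\ge0$, the $k$-fold commutator $[\phi,\dots[\phi,T]\dots]$ has norm at most $C_k$ for all bounded real $\phi$ with Lipschitz constant at most $1/r$. For a family of operators the $C_k$ are understood to be uniform.

The operators $\chi_\Omega$, $\mathbb E_r$ and $g(r^\beta L)$ are localized at scale $r$, the last two by Schur's test. The notion is unchanged if $r$ is multiplied by a constant, and it is preserved by sums, products and adjoints. Since $[\phi,T^{-1}]=-T^{-1}[\phi,T]T^{-1}$, it is also preserved by inverses of bounded norm, and hence by Cauchy integrals over contours on which the resolvent is bounded.

Given $r$ and $R\ge1$, we call \emph{blocks} the cubes whose side is the least power of $\delta$ not smaller than $Rr$.

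\begin{lem}\label{trunc}
Let $T$ be localized at scale $r$ and let $R\ge1$. The following hold for every $\sigma>0$.
\begin{enumerate}
\item[\rm(i)] $\|\chi_\Omega T\chi_{\Omega'}\|\le C_\sigma[1+\rho(\Omega,\Omega')/r]^{-\sigma}$.
\item[\rm(ii)] There is $T'$, independent of $\sigma$ and of propagation at most $CRr$, with $\|T-T'\|\le C_\sigma R^{-\sigma}$.
\item[\rm(iii)] If $T$ is unitary and $\|T-I\|\le1/2$, then $T'$ can be taken unitary, and commuting with every orthogonal projection that commutes with $T$ and with $\chi_Q$ for all blocks $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), use $\phi:=\min\{\rho(\cdot,\Omega'),\rho(\Omega,\Omega')\}/r$. Each commutator with $\phi$ multiplies $\chi_\Omega T\chi_{\Omega'}$ by $\rho(\Omega,\Omega')/r$. For (ii), let $T'$ be the sum of $\chi_QT\chi_{Q'}$ over the pairs of blocks with $\rho(Q,Q')\le Rr$, and apply (i) and Schur's test for block matrices. We call this $T'$ the \emph{truncation} of $T$ with ratio $R$.

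For (iii) we may assume that $R$ is large, since otherwise $T'=I$ will do. Let $Q^*$ be the $2CRr$-neighborhood of a block $Q$, with $C$ as in (ii). Color the blocks with a structural number $m$ of colors so that the sets $Q^*$ of one color are disjoint. Let $\Omega_i$ be the union of the blocks of colors at most $i$, and put $\Sigma_i:=\Omega_i\setminus\Omega_{i-1}$. The operators $X:=\log T$ and $X_i:=\chi_{\Omega_i}X\chi_{\Omega_i}$ are skew-adjoint and localized at scale $r$. We have $T=W_1\cdots W_m$, where
$$W_i:=e^{-X_{i-1}}e^{X_i}=I+\int_0^1e^{-tX_{i-1}}\big(\chi_{\Sigma_i}X\chi_{\Omega_i}+\chi_{\Omega_{i-1}}X\chi_{\Sigma_i}\big)e^{tX_i}\,dt.$$
The integrand is a sum of two terms $A_1\chi_{\Sigma_i}A_2$ with $A_1,A_2$ localized at scale $r$. Truncating $A_1$ and $A_2$ gives an operator within $C_\sigma R^{-\sigma}$ of $W_i$, which differs from $I$ by a direct sum of operators on the spaces $L^2(Q^*)$ of color $i$. Its polar part $W_i'$ has the same form and is also within $C_\sigma R^{-\sigma}$ of $W_i$. Take $T':=W_1'\cdots W_m'$. Every operation used preserves the stated commutation.
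\end{proof}

Truncation destroys cancellation. The next lemma restores it without the finite speed of propagation, which is not available for $\beta>2$.

\begin{lem}\label{param}
Let $N\in\mathbb N$, $r\in(0,1]$ and $R\ge1$. There is an operator $\Psi$ of propagation at most $CRr$ such that, for all $\sigma>0$ and $t>0$,
$$\|\Psi-(I-S_r)\|\le C_{N,\sigma}R^{-\sigma},\qquad\|\Psi\Pi_t\|\le C_N(r/t)^N.$$
\end{lem}

\begin{proof}
Put $\cl:=(r^\beta L)^N$, $t_k:=2^{-k}r$, $A_k:=S_{t_k}$ and $B_k:=\cl^{-1}(A_{k+1}-A_k)$. Then $B_k=2^{-k\beta N}g(t_k^\beta L)$ for a fixed $g\in C_c^\infty((0,\infty))$. Write $O_k$ for any operator whose norm is at most $C_{N,\sigma}(2^kR)^{-\sigma}$ for all $\sigma$. Let $A_k'$ and $B_k'$ be the truncations of $A_k$ and $B_k$ at scale $t_k$ with ratio $2^{k/2}R$. They have propagation at most $C2^{-k/2}Rr$, and the errors are $O_k$.

Since $\|A_l\|\le1$, the products $J_{k,l}:=A_l'\cdots A_k'$ (with $J_{k,k-1}:=I$) are uniformly bounded. Since $A_{l+1}A_l=A_l$, we have
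$$J_{k,l+1}-J_{k,l}=(A_{l+1}'-I)A_l'J_{k,l-1}=O_l.$$
Hence $J_k:=\lim_lJ_{k,l}$ exists, has propagation at most $CRr$, and equals $A_lJ_{k,l-1}+O_l$ for each $l\ge k$. It follows that $J_k-A_k=O_k$ and $(I-\Pi_{t_{l+1}})(J_k-A_k)=O_l$ for $l\ge k$. Summing over spectral intervals gives $\cl(J_k-A_k)=O_k$. As $A_{k+2}B_k=B_k$, we obtain
$$\cl J_{k+2}B_k'=\cl(J_{k+2}-A_{k+2})B_k'+\cl A_{k+2}(B_k'-B_k)+\cl B_k=A_{k+1}-A_k+O_k.$$
The operator $\Gamma:=\sum_{k\ge0}J_{k+2}B_k'$ has norm at most $C_N$ and propagation at most $CRr$. Since $\cl$ is closed, $\cl\Gamma=I-S_r+O_0$. Moreover, $\cl$ does not enlarge supports. Indeed, if $f=\chi_{\Omega'}f$ lies in its domain and $\rho(\Omega,\Omega')>0$, then $\chi_\Omega\cl f=\lim_{t\to0}\chi_\Omega\cl S_t\chi_{\Omega'}f=0$ by Lemma \ref{trunc}(i). Thus $\Psi:=(\cl\Gamma)^*$ has the required propagation and satisfies the first estimate. The second follows from $\Psi\Pi_t=\Gamma^*\cl\Pi_t$ for $t\ge r$, and from $\|\Psi\|\le C_N$ for $t<r$.
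\end{proof}

\subsection{A substitute for Taylor polynomials}

The iterated logarithm enters through the following proposition.

\begin{prop}\label{taylor}
Condition $\mathbf{(T_\nu)}$ always holds with $\nu=\nu_*$.
\end{prop}

\begin{proof}
Let $s_l(A)$ be the distance from $A$ to the operators of rank less than $l$. The product $s_1(A)\cdots s_n(A)$ is the norm of the $n$th exterior power of $A$, so it is submultiplicative in $A$.

Let $B=B(x,r)$, let $a\ge2$, and put $t_i:=a^ir$ and $v_i:=[1+\rho(x,\cdot)/t_i]^{-N-1}$. For $t_i\le1$ consider
$$A_i:=v_iS_{t_i}v_{i+1}^{-1}=(v_iS_{t_i}v_i^{-1})(v_i/v_{i+1}).$$
The first factor has a kernel bounded by $C_{N,\sigma}D_{t_i,\sigma}$. So its norm is at most $C_N$, and its restriction to $L^2(B(x,t_{i+1}))$ has Hilbert--Schmidt norm at most $C_Na^{d/2}$. The second factor is at most $1$ everywhere, and at most $(2/a)^{N+1}$ outside $B(x,t_{i+1})$. Therefore
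$$s_l(A_i)\le C_N\min\{1,\ (2/a)^{N+1}+a^{d/2}l^{-1/2}\}.$$
Choose first $a$ and then $n$, depending only on $N$ and the structural constants, so that the geometric mean of these bounds over $1\le l\le n$ is at most $a^{-N}$. Then $s_n(A_0\cdots A_{m-1})\le a^{-Nm}$ whenever $t_m\le1$. Now $v_0\Pi_{t_m}=A_0\cdots A_{m-1}v_m\Pi_{t_m}$, and $v_0\ge2^{-N-1}$ on $B$. Hence there is $Y_m\subset L^2(B)$ with $\dim Y_m\le n$ and
$$\dist(\chi_Bf,Y_m)\le C_Na^{-Nm}\|f\|,\qquad f\in\Pi_{t_m}H.$$

Let $Y$ be the sum of the $Y_m$ over those $m\in\{1,2,4,8,\dots\}$ for which $t_m\le1$. Then $\dim Y\le C_N\nu_*(r)$. If $t_1\le t\le1$, there is such an $m$ with $t_m\le t<t_{2m}$. Then $\Pi_tH\subset\Pi_{t_m}H$ and $a^{-Nm}\le(r/t)^{N/2}$. The case $t<t_1$ is trivial. Since $N$ is arbitrary, the proposition follows.
\end{proof}

\begin{lem}\label{global}
Assume $\mathbf{(T_\nu)}$, and let $\varrho\le c$ be a power of $\delta$. For each $N$ there is a space $Y=\bigoplus_QY_Q$, the sum being over the cubes of side $\varrho$, such that $Y_Q\subset L^2(Q)$, $\dim Y_Q\le C_N\nu(\varrho)$ and
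$$\|(I-P_Y)\Pi_t\|\le C_N(\varrho/t)^N,\qquad t\in(0,1].$$
\end{lem}

\begin{proof}
Apply $\mathbf{(T_\nu)}$ with exponent $2N+d$ to a ball of radius $C\varrho$ containing $Q$, and restrict to $Q$. We may assume that $t\ge\varrho$ is a power of $\delta$. Let $Q',Q''$ be cubes of side $t$. The cube $Q'$ contains at most $C(t/\varrho)^d$ cubes of side $\varrho$, and $S_tH\subset\Pi_{t/2}H$. Also $\chi_{Q'}$ commutes with $P_Y$. Thus
$$\|\chi_{Q'}(I-P_Y)S_t\chi_{Q''}\|\le C_{N}\min\{(\varrho/t)^{2N},\ [1+\rho(Q',Q'')/t]^{-2d-2}\}.$$
Take the geometric mean, apply Schur's test, and use $\Pi_t=S_t\Pi_t$.
\end{proof}

\section{Construction of the wavelets}\label{s4}

In this section we prove Theorems \ref{crit}(i) and \ref{main}(i). We first rotate the Haar multiresolution into a band-limited one. Next we approximate each rotation by a unitary of finite propagation that retains the cancellation. A cascade then makes the resulting spaces nested.

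\subsection{A band-limited model}

\begin{lem}\label{model}
There is a power $b\le1/4$ of $\delta$ with the following property. Put $r_j:=b^j$, $E_j:=\mathbb E_{r_j}$ and $K_j:=E_jH$. For $j\ge1$ there are unitaries $U_j$ and $G_j$, localized at scale $r_j$ and within $1/2$ of $I$, such that $G_j$ commutes with $E_{j+1}$ and, with $P_j:=U_jE_jU_j^*$,
\begin{equation}\label{mod}
\Pi_{r_{j-1}}\le P_j\le\Pi_{r_{j+1}},\qquad P_j\le P_{j+1},\qquad U_{j+1}G_jE_j=U_jE_j.
\end{equation}
\end{lem}

\begin{proof}
There is $\gamma>0$ such that, for powers $t\le u\le1$ of $\delta$,
\begin{equation}\label{haar}
\|(I-\mathbb E_t)S_u\|+\|(I-S_t)\mathbb E_u\|\le C(t/u)^\gamma.
\end{equation}
For the first term this follows from the H\"older estimate in \eqref{ker} and Schur's test. For the second, let $f=\mathbb E_uf$, and let $Q(x)$ be the cube of side $u$ containing $x$. Then
$$(I-S_t)f(x)=\int_{M\setminus Q(x)}S_t(x,y)[f(x)-f(y)]\,d\mu(y).$$
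By the Cauchy--Schwarz inequality and symmetry,
$$\|(I-S_t)f\|^2\le C\int_M|f(x)|^2[1+\rho(x,M\setminus Q(x))/t]^{-1}\,d\mu(x).$$
Since $f$ is constant on each $Q(x)$, \eqref{haar} follows from \eqref{bdry}.

Let $a$ be a small power of $\delta$ and $b:=a^3$. Put $A:=S_{r_j/a}$, $A':=S_{ar_j}$ and
$$T:=2A-A^2+(A'-A)E_j(A'-A).$$
By \eqref{haar}, $E_jA-A$ and $A'E_j-E_j$ have norm $O(a^\gamma)$, so $\|T-E_j\|\le Ca^\gamma$. Hence the spectral projection $P_j$ of $T$ for $(1/2,\infty)$ is localized at scale $r_j$, and $\|P_j-E_j\|\le Ca^\gamma$. Since $T$ is the identity on $\Pi_{r_j/a}H$ and vanishes on $(\Pi_{ar_j/2}H)^\perp$, we have $\Pi_{r_j/a}\le P_j\le\Pi_{ar_j/2}$. This gives the first two relations in \eqref{mod}.

As in the classical comparison of two close projections \cite{Ka}, let $U_j$ be the polar part of $Z:=P_jE_j+(I-P_j)(I-E_j)$. Since $ZE_j=P_jZ$, we have $U_jE_j=P_jU_j$. Let $G_j$ be the polar part of $Z':=E_{j+1}U_{j+1}^*U_jE_{j+1}+I-E_{j+1}$. As $P_j\le P_{j+1}$, the contraction $Z'$ agrees with $U_{j+1}^*U_j$ on $K_j$, and so is isometric there. Thus $Z'^*Z'=I$ and $G_j=Z'$ on $K_j$, which is the last relation in \eqref{mod}. Both $Z$ and $Z'$ are localized and within $Ca^\gamma$ of $I$, and therefore so are their polar parts.
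\end{proof}

\subsection{Corrections at one scale}

Fix $j\ge2$ and $n,R\ge1$, and use the blocks associated with $r_j$ and $R$. Call an operator \emph{local} if its propagation is at most $CRr_j$. Call a space \emph{thin} if it is a sum $Y=\bigoplus_QY_Q$ over the blocks, with $Y_Q\subset L^2(Q)$ and $\dim Y_Q\le Cn$. The structural constants in these two definitions will be enlarged a fixed number of times. If $Y$ is thin, so are $E_jY$ and $(I-E_j)Y$. By doubling, the image of $Y$ under a local operator lies in a thin space.

We assume that $R^\kappa\ge C_*n$ and $Rr_j\le c_*$, where $C_*$ is large and $c_*$ is small, both structural. By \eqref{vol}, $\dim(K_j\cap L^2(Q))\ge cR^\kappa$ for each block $Q$. Counting dimensions in each block, we see that
\begin{equation}\label{room}
\text{for thin $Y$ and $Z$ there is a local isometry of $Z$ into $K_j\cap Y^\perp$.}
\end{equation}

\begin{lem}\label{device}
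Let $Y$ and $Z$ be thin.
\begin{enumerate}
\item[\rm(i)] If $W_1,W_2$ are local isometries on $Z$, then there is a local unitary $O$ such that $OW_1=W_2$, $\|O-I\|\le3\|W_1-W_2\|$, and $O=I$ on $(W_1Z+W_2Z+K_j)^\perp$.
\item[\rm(ii)] If $T:Z\to Y$ is local and $\|T-P_Z\|\le\ez\le c$, then there are $z\in(0,1]$ and a local $\Gamma:Z\to K_j\cap Y^\perp$ such that $W:=zT+\Gamma$ is an isometry on $Z$ and $\|W-P_Z\|\le C\sqrt\ez$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{room}, there is a local isometry $\Theta:Z\to K_j$ whose range is orthogonal to $W_1Z+W_2Z$. Then $(W_i-\Theta)/\sqrt2$ is an isometry on $Z$. So $O_i:=I-(W_i-\Theta)(W_i-\Theta)^*$ is a local reflection, and it exchanges $W_i$ and $\Theta$. Take $O:=O_2O_1$. Then $\|O-I\|=\|O_2-O_1\|\le2\sqrt2\|W_1-W_2\|$.

(ii) The operator $X:=P_Z-T^*T$ is local, and $\|X\|\le3\ez$. Write $X=\sum_eX_e$, where $e$ runs over the sets $\{Q,Q'\}$ of one or two blocks at distance at most $CRr_j$, and $X_e$ is $\chi_QX\chi_Q$ or $\chi_QX\chi_{Q'}+\chi_{Q'}X\chi_Q$, respectively. Each block belongs to at most $m\le C$ of these sets. Put $Z_e:=Z_Q+Z_{Q'}$ and $z^2:=1-3m\ez$. Since $3\ez P_{Z_e}+z^2X_e\ge0$, we can write
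$$P_Z-z^2T^*T=3m\ez P_Z+z^2X=\sum_eA_e,$$
where $A_e\ge0$ acts on $Z_e$. By the dimension count behind \eqref{room}, there are isometries $\Theta_e:Z_e\to K_j\cap Y^\perp\cap L^2(Q)$, with $Q\in e$, whose ranges are mutually orthogonal. Put $\Gamma:=\sum_e\Theta_eA_e^{1/2}$. Then $\Gamma^*\Gamma=P_Z-z^2T^*T$ and $\Gamma^*T=0$, which gives both assertions.
\end{proof}

\begin{prop}\label{scale}
Assume $\mathbf{(T_\nu)}$. There are constants $C(N)\ge24/b$ with the following property. For $j\ge j_0\ge2$, let $N_j\in\mathbb N$ and $R_j$ satisfy
\begin{equation}\label{seq}
N_j\le N_{j+1}\le N_j+1,\qquad R_j\le R_{j+1}\le2R_j,\qquad C(N_j)\nu(r_j)^{1/\kappa}\le R_j\le c_*/r_j,
\end{equation}
and put $\ez_j:=R_j^{-N_j}$. Then there are unitaries $V_j$ and $F_j$ of propagation at most $CR_jr_j$ such that $F_j$ commutes with $E_{j+1}$,
\begin{equation}\label{near}
\|V_j-U_j\|\le\ez_j,\qquad\|F_j-G_j\|\le\ez_j,
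\end{equation}
and, with $X_j:=V_{j+1}F_jV_j^*$,
\begin{equation}\label{flat}
\|(I-E_j)V_j^*P_i\|+\|(X_j-I)P_i\|\le\ez_jb^{N_j(j-i)},\qquad1\le i\le j.
\end{equation}
\end{prop}

\begin{proof}
Write $N:=N_j$ and $R:=R_j$. Call an operator $T$ \emph{negligible} if $\|T\|\le C_{N,\sigma}R^{-\sigma}$ for all $\sigma$, and \emph{flat} if $\|TP_i\|\le C_N(Rb^{j-i})^{2N}$ for $1\le i\le j$. Flatness is preserved by sums and by left multiplication by operators of norm at most $C_N$. We write $\equiv$ for equality modulo flat operators. By Lemma \ref{global} and \eqref{mod}, with $n:=C_N\nu(r_j)$ there is a thin space $Y^0$ such that $P_{Y^0}\equiv I$. If $C(N)$ is large, then $R^\kappa\ge C_*n$.

\emph{Step 1: the operator $V_j$.} Let $U$ be the unitary approximant of $U_j$ from Lemma \ref{trunc}(iii). Take a thin space $Y\supset U^*Y^0$ that is invariant under $E_j$, and put $Z:=(I-E_j)Y$. Then
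\begin{equation}\label{carry}
(I-P_Y)U^*=(I-P_Y)U^*(I-P_{Y^0})\equiv0.
\end{equation}
Let $\Psi$ be given by Lemma \ref{param} with $r=2r_{j-1}$ and exponent $2N$. It is local and flat. Put
$$T:=P_YU^*\Psi^*UP_Z.$$
Since $S_r=S_rP_j$ and $Z\perp K_j$, we have $S_rU_jP_Z=0$. Hence $T-P_Z$ is negligible. Let $W=zT+\Gamma$ be given by Lemma \ref{device}(ii). By \eqref{carry},
$$T^*U^*=P_ZU^*\Psi UP_YU^*\equiv P_ZU^*\Psi\equiv0,\qquad\Gamma^*U^*=\Gamma^*(I-P_Y)U^*\equiv0.$$
Thus $W^*U^*\equiv0$. The range of $W$ lies in $K:=Y+K_j=Z\oplus K_j$. By Lemma \ref{device}(i), there is a local unitary $O$ such that $OP_Z=W$, $O=I$ on $K^\perp$, and $O-I$ is negligible. Put $V_j:=UO$. Then $V_j-U_j$ is negligible. Since $I-E_j=P_Z+(I-P_K)$ and $Y\subset K$,
$$(I-E_j)V_j^*=W^*U^*+(I-P_K)U^*\equiv0.$$

\emph{Step 2: the operator $F_j$.} Suppose that Step 1 has been carried out at all levels. By \eqref{seq}, the operator $V_{j+1}$ is local, $V_{j+1}-U_{j+1}$ is negligible, and the contraction $(I-E_{j+1})V_{j+1}^*$ is flat, all in the sense of level $j$. Now let $Z\subset K_j$ be a thin space containing $E_jV_j^*Y^0$. Then
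$$(I-P_Z)V_j^*=(I-E_j)V_j^*+(E_j-P_Z)V_j^*(I-P_{Y^0})\equiv0.$$
Hence the local isometry $W:=V_{j+1}^*V_jP_Z$ on $Z$ satisfies $WV_j^*\equiv V_{j+1}^*$. By \eqref{mod}, $W-G_jP_Z$ is negligible, and therefore so is $(I-E_{j+1})W$.

By \eqref{room}, there is a local isometry $\Theta$ from a thin space containing $(I-E_{j+1})WZ$ into $K_j$, with range orthogonal to $E_{j+1}WZ$. Let $G$ be the unitary approximant of $G_j$ from Lemma \ref{trunc}(iii), which commutes with $E_{j+1}$. Then
$$W_1:=GP_Z\qquad\text{and}\qquad W_2:=E_{j+1}W+\Theta(I-E_{j+1})W$$
are local isometries of $Z$ into $K_{j+1}$, and their difference is negligible. Take $O$ from Lemma \ref{device}(i), and put $F_j:=OG$. This unitary is local, it commutes with $E_{j+1}$, and $F_j-G_j$ is negligible. Since $F_jP_Z=W_2$,
$$F_jV_j^*\equiv W_2V_j^*=WV_j^*+(\Theta-I)(I-E_{j+1})WV_j^*\equiv V_{j+1}^*.$$
Thus $X_j\equiv I$.

\emph{Step 3: the estimates.} Let $T$ be $(I-E_j)V_j^*$ or $X_j-I$. We have shown that $T$ is flat. Also $TP_j$ is negligible, because $(I-E_j)U_j^*P_j=0$ and $U_{j+1}G_jU_j^*P_j=P_j$. The geometric mean of the two bounds gives $\|TP_i\|\le C_NR^{-N-1}b^{N(j-i)}$. So \eqref{near} and \eqref{flat} hold if $C(N)$ is large enough.
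\end{proof}

\subsection{The cascade}

We keep the notation of Proposition \ref{scale}. Note that $F_kK_k\subset K_{k+1}$ and that $\ez_k$ is nonincreasing.

\begin{lem}\label{cascade}
For $j\ge j_0$ and $h\in K_j$, the limit $\ci_jh:=\lim_{k}V_kF_{k-1}\cdots F_jh$ exists, and it defines an isometry $\ci_j:K_j\to H$. If $1\le N\le N_j$ and $\|h\|=1$, then
\begin{equation}\label{bern}
\|\ci_jh-V_jh\|\le20\ez_j,\qquad\|(I-P_i)\ci_jh\|\le(2b^N)^{i-j}\quad(i\ge j).
\end{equation}
Moreover,
\begin{equation}\label{jack}
\dist(g,\ci_jK_j)\le b^{N(j-i)}\|g\|,\qquad g\in P_iH,\quad1\le i\le j.
\end{equation}
\end{lem}

\begin{proof}
Put $\vartheta:=b^N$. Then $2\vartheta\le1/2$, and $\ez_k\le\vartheta/24$ for $k\ge j$. Let $\|h\|=1$ and $f_k:=V_kF_{k-1}\cdots F_jh$, so that $f_j=V_jh$ and $f_{k+1}=X_kf_k$. Put
$$\xi_k:=\ez_k\Big[\vartheta^{k-j}+\sum_{i=j}^{k-1}\vartheta^{k-i-1}\|(I-P_i)f_k\|\Big].$$
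Writing $P_k=P_j+\sum_{i=j}^{k-1}P_{i+1}(I-P_i)$ and using \eqref{flat}, we find that $(I-E_k)V_k^*P_kf_k$ and $(X_k-I)P_kf_k$ have norm at most $\xi_k$. Let $y:=(I-P_k)f_k$. Since $(I-E_k)V_k^*f_k=0$ and $E_kU_k^*y=0$,
$$\|y\|\le\|(I-E_k)V_k^*y\|+\|E_kV_k^*y\|\le\xi_k+\ez_k\|y\|.$$
Consequently
$$\|(I-P_k)f_k\|\le2\xi_k,\qquad\|f_{k+1}-f_k\|\le\xi_k+2\|y\|\le5\xi_k.$$
We claim that $\xi_k\le2\ez_j(2\vartheta)^{k-j}$. This is clear for $k=j$. If it holds for all indices below $k$, then for $j\le i<k$,
\begin{equation}\label{ind}
\|(I-P_i)f_k\|\le2\xi_i+5\sum_{l=i}^{k-1}\xi_l\le24\ez_j(2\vartheta)^{i-j}.
\end{equation}
Hence $\xi_k\le\ez_j(2\vartheta)^{k-j}(1+24\ez_k/\vartheta)$, which proves the claim. So $f_k$ converges, and \eqref{bern} follows from the claim and \eqref{ind}.

For \eqref{jack}, let $\|g\|=1$ and start the sequence from $h:=E_jV_j^*g$. By \eqref{flat}, $\|f_j-g\|\le\ez_j\vartheta^{j-i}$. Since $X_k$ is unitary,
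$$\|f_{k+1}-g\|\le\|f_k-g\|+\|(X_k-I)g\|\le\|f_k-g\|+\ez_k\vartheta^{k-i}.$$
Summing over $k$ gives $\|\ci_jh-g\|\le3\ez_j\vartheta^{j-i}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{crit}(i) and \ref{main}(i)]
By Proposition \ref{taylor}, it suffices to prove Theorem \ref{crit}(i). For a prescribed order $N'\in\mathbb N$, take $N_j:=2N'$ and $R_j:=C(2N')\nu(r_j)^{1/\kappa}$. For an unbounded gauge $\omega$, take $R_j:=\omega(r_j)\nu(r_j)^{1/\kappa}$, and let $N_j\to\infty$ slowly enough. In both cases \eqref{seq} holds from some $j_0$ on. Define
$$\psi_\lambda:=\ci_{j_0}h_\lambda\quad(h_\lambda\in K_{j_0}),\qquad
\psi_\lambda:=\ci_{j+1}F_jh_\lambda\quad(h_\lambda\in K_{j+1}\ominus K_j,\ j\ge j_0).$$
We have $\ci_j=\ci_{j+1}F_j$ on $K_j$, and $F_j$ is unitary on $K_{j+1}$. By induction, the $\psi_\lambda$ with $h_\lambda\in K_j$ form an orthonormal basis of $\ci_jK_j$. By \eqref{jack}, the closed span of all $\psi_\lambda$ contains every $P_iH$, so it equals $H$.

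Let $h_\lambda\in K_{j+1}\ominus K_j$ with $j\ge j_0$, so that $r_\lambda\sim r_j$. Since $\sum_{k\ge j}R_kr_k\le2R_jr_j$,
\begin{equation}\label{supp}
\supp\psi_\lambda\subset B(x_\lambda,CR_jr_j).
\end{equation}
If $h_\lambda\in K_{j_0}$, then $r_\lambda\ge r_{j_0}$ and $\supp\psi_\lambda\subset B(x_\lambda,C)$. This gives the stated support ratios.

Finally, fix $N$ and $j_1\ge j_0$ with $N_{j_1}\ge N$. We verify \eqref{order} with exponent $N/2$. Let $h_\lambda\in K_{j+1}\ominus K_j$ with $j\ge j_1$. Then $\psi_\lambda\in\ci_{j+1}K_{j+1}$ and $\psi_\lambda\perp\ci_jK_j$. As $2b^N\le b^{N/2}$, the last two estimates in \eqref{order} follow from \eqref{jack}, \eqref{bern} and \eqref{mod}. By \eqref{near} and \eqref{bern}, $\|\psi_\lambda-U_{j+1}G_jh_\lambda\|\le22R_j^{-N}$. The operator $U_{j+1}G_j$ is localized at scale $r_j$. So the first estimate in \eqref{order} follows from Lemma \ref{trunc}(i) for $u\le CR_j$, and from \eqref{supp} for larger $u$. If $h_\lambda\in K_{j_1}$, then $r_\lambda$ is bounded below and the support has bounded radius, so the first two estimates are trivial. The third follows from \eqref{bern} with $j=j_1$.
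\end{proof}

\section{Wavelet characterizations}\label{s5}

In this section we prove Theorem \ref{main}(ii). Constants may now depend on $\mathbf A$ and on the basis. For a sequence $\{g_k\}_{k\ge0}$ and $a>0$, put
$$g_k^*(x):=\sup_{y\in M}|g_k(y)|[1+\delta^{-k}\rho(x,y)]^{-a}.$$

\begin{lem}\label{max}
The following hold if $a$ and $\theta$ are large enough.
\begin{enumerate}
\item[\rm(i)] $\|\{(w_k\Delta_kf)^*\}\|_{\mathbf X}\ls\|f\|_{\mathbf A}$.
\item[\rm(ii)] $\|\{\sum_k\delta^{\theta|j-k|}g_k\}_j\|_{\mathbf X}\ls\|\{g_k\}\|_{\mathbf X}$.
\item[\rm(iii)] If each $g_k\ge0$ is uniformly comparable to a sum $\sum_{Q\in\cq_k}c_Q\chi_Q$, then $\|\{g_k^*\}\|_{\mathbf X}\ls\|\{g_k\}\|_{\mathbf X}$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) are contained in \cite[Theorem 5.2 and Lemma 5.4]{LYY}. For (iii) we follow the proof of the former. Let $0<u<\min\{1,p,q\}$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. For $x\in Q\in\cq_l$ and $k\ge l\vee0$, doubling gives
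$$g_k^*(x)^u\ls\sum_{i\ge0}\delta^{i(au-d)}\mathcal M(g_k^u\chi_{B_i})(x),\qquad B_i:=B(x_Q,C\delta^{l-i}).$$
The ball $B_i$ is covered by boundedly many cubes of $\cq_{l-i}$, each of measure $\ls\delta^{-id}|Q|$. Apply the scalar or the vector-valued \cite{GLY} maximal inequality, and sum over $i$. The sum converges if $a>d/u+d\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By the Calder\'on formula of \cite[Section 2.2]{LYY}, there are operators $\wz\Delta_k$ of the same form as $\Delta_k$ such that
\begin{equation}\label{pair}
\langle f,\phi\rangle=\sum_{k\ge0}\int_M\Delta_kf\,\overline{\wz\Delta_k\phi}\,d\mu
\end{equation}
when $f\in\cd'(M)$ and $\phi\in\cd(M)$, or $f,\phi\in H$. For $f\in\mathbf A$ and $\phi=\psi_\lambda$ we take \eqref{pair} as the definition. Its absolute convergence is shown below.

Let $r_\lambda=\delta^j$ and $\varrho(x):=1+\delta^{-(j\wedge k)}\rho(x,x_\lambda)$. Then
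$$|\Delta_k\psi_\lambda(x)|\ls|B(x,\delta^k)|^{-1/2}\min\{\delta^{N|j-k|},\ \varrho(x)^{-N}\}.$$
Both bounds follow from \eqref{ker}, \eqref{order} and the Cauchy--Schwarz inequality. For the first, use $\Delta_k=\Delta_k\Pi_{\delta^{k+1}}$ and, when $k\ge1$, $\Delta_k=\Delta_k(I-\Pi_{\delta^{k-1}})$. For the second, split $\psi_\lambda$ into its parts inside and outside $B(x_\lambda,\rho(x,x_\lambda)/2)$. The same applies to $\wz\Delta_k$. Taking the geometric mean and using doubling, we obtain, with $\sigma:=(N-d)/2$,
\begin{equation}\label{ad}
|\Delta_k\psi_\lambda(x)|+|\wz\Delta_k\psi_\lambda(x)|\ls|Q_\lambda|^{-1/2}\delta^{\sigma|j-k|}\varrho(x)^{-\sigma}.
\end{equation}
Fix $a\ge d|\tau-1/p|$ as in Lemma \ref{max}. Let $N$ be so large that $\theta:=\sigma-a-|s|-d$ is admissible there and exceeds $a$. We shall use the inequality
$$w_j(x)\ls\delta^{-|s||j-k|}[1+\delta^{-(j\wedge k)}\rho(x,y)]^{|s|}w_k(y).$$

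Let $f\in\mathbf A$ and $\hat c_\lambda:=\sum_k\int|\Delta_kf|\,|\wz\Delta_k\psi_\lambda|\,d\mu$. Integrating \eqref{ad} gives
$$w_j(x)|Q_\lambda|^{-1/2}\hat c_\lambda\ls\sum_k\delta^{\theta|j-k|}(w_k\Delta_kf)^*(x),\qquad x\in Q_\lambda.$$
By Lemma \ref{max}(i) and (ii), $\|\{\hat c_\lambda\}\|_{\mathbf a}\ls\|f\|_{\mathbf A}$. So the first map is well defined and bounded.

Conversely, let $\|\{c_\lambda\}\|_{\mathbf a}=1$, and put
$$g_j:=w_j\sum_{r_\lambda=\delta^j}|c_\lambda|\,|Q_\lambda|^{-1/2}\chi_{Q_\lambda},\qquad u_k:=\sum_\lambda|c_\lambda|\,|\Delta_k\psi_\lambda|.$$
Summing \eqref{ad} over $\lambda$ gives
\begin{equation}\label{syn}
w_ku_k\ls\sum_j\delta^{\theta|j-k|}g_j^*.
\end{equation}
On $Q\in\cq_j$ we have $g_j\ls|Q|^{\tau-1/p}$. Hence $g_j^*(x)\ls[\delta^{-j}(1+\rho(x,x_0))]^a$, and so $u_k(x)\ls[\delta^{-k}(1+\rho(x,x_0))]^{a+|s|}$. It follows that
\begin{equation}\label{abs}
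\sum_\lambda|c_\lambda|\,|\langle\psi_\lambda,\phi\rangle|\le\sum_k\int_Mu_k|\wz\Delta_k\phi|\,d\mu<\infty
\end{equation}
in two cases. If $\phi$ is one of the wavelets, this is a consequence of \eqref{ad}. If $\phi\in\cd(M)$, write $\wz\Delta_k\phi=(L^{-m}\wz\Delta_k)L^m\phi$ for $k\ge1$ and use \eqref{ker}; the bound is then a seminorm of $\phi$. Therefore $f:=\sum_\lambda c_\lambda\psi_\lambda$ converges unconditionally in $\cd'(M)$, and $|\Delta_kf|\le u_k$. By \eqref{syn} and Lemma \ref{max}(ii) and (iii), $\|f\|_{\mathbf A}\ls1$. By \eqref{abs}, Fubini's theorem and orthonormality, $\langle f,\psi_\lambda\rangle=c_\lambda$.

It remains to expand a given $f\in\mathbf A$. Let $\phi\in\cd(M)$. By \eqref{abs} for the sequence $\{\hat c_\lambda\}$, we may insert \eqref{pair} for $\langle f,\psi_\lambda\rangle$ in $\sum_\lambda\langle f,\psi_\lambda\rangle\langle\psi_\lambda,\phi\rangle$ and sum over $\lambda$ first. Since $\sum_\lambda\langle\phi,\psi_\lambda\rangle\wz\Delta_k\psi_\lambda=\wz\Delta_k\phi$, the result is $\langle f,\phi\rangle$. Thus the two maps are mutually inverse.
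\end{proof}

\section{Sharpness and further remarks}\label{s6}

In this section we show that small supports force small spaces of local approximants. We then construct a space on which no such small spaces exist.

\subsection{A necessary condition}

\begin{lem}\label{nec}
Let $\{\psi_\lambda\}$ be an orthonormal basis satisfying \eqref{sob} for some $s>0$. Let $r\in(0,1]$ and $R\ge1$ be such that $\diam\supp\psi_\lambda\le Rr$ whenever $r_\lambda<r$. Then for each ball $B$ of radius $r$ there is $Y\subset L^2(B)$ with
$$\dim Y\le CR^d,\qquad\dist(\chi_Bf,Y)\le Cr^s\|f\|_{H^s}\quad(f\in H),$$
where $C$ is independent of $B$, $r$ and $R$.
\end{lem}

\begin{proof}
Let $P$ be the projection onto the closed span of the $\psi_\lambda$ with $r_\lambda\ge r$. By \eqref{sob}, $\|(I-P)f\|\le Cr^s\|f\|_{H^s}$ and $\|Pf\|_{H^s}\le Cr^{-s}\|f\|$. So $Y:=\chi_BPH$ has the required approximation property.

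The operator $I-P$ has propagation at most $Rr$, and hence so does $P$. Thus the range of $P\chi_B$ lies in $V:=PH\cap L^2(B')$, where $B'$ is the concentric ball of radius $3Rr$. Taking adjoints gives $\dim Y\le\dim V$. For $f\in V$ and $t:=cr$ with $c$ small, $\|(I-S_t)f\|\le t^s\|f\|_{H^s}\le\|f\|/2$. Summing over an orthonormal basis of $V$ and using \eqref{ker}, we get
$$\dim V\le4\|S_t\chi_{B'}\|_{\mathrm{HS}}^2\le C\int_{B'}\frac{d\mu(y)}{|B(y,t)|}\le CR^d.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(ii)]
Given $N$, take $s=N$. The space $B^{s,0}_{2,2}(M)$ is $H^s$, so by Theorem \ref{main}(ii) a wavelet basis of high enough order satisfies \eqref{sob}. Since $\nu$ is a gauge, $r'\nu(r')^{1/d}\ls r\nu(r)^{1/d}$ for $r'<r$. Hence Lemma \ref{nec} applies with $R=C\nu(r)^{1/d}$. Finally, $\|f\|_{H^s}\ls t^{-s}\|f\|$ for $f\in\Pi_tH$ and $t\le1$.
\end{proof}

\subsection{A twisted cone}

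\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1: the space.} Let $A\ge1$, and let $\theta:\mathbb R\to\mathbb R$ be smooth with $|\theta'|\le2$. On $(0,\infty)\times(\mathbb R/2\pi\mathbb Z)^{d-1}$, with coordinates $(r,x)$ and $t:=-\log r$, consider the Riemannian metric
$$dr^2+A^2r^2\Big[dx_1^2+(dx_2+\theta(t)\,dx_1)^2+\sum_{i=3}^{d-1}dx_i^2\Big].$$
Its volume is $d\mu=A^{d-1}r^{d-1}\,dr\,dx$. For $m\in\mathbb Z$, the automorphism $x_2\mapsto x_2+mx_1$ of the torus changes $\theta$ by $m$. So on each annulus $\{a/2<r<2a\}$ the metric becomes, after such an automorphism, uniformly comparable to $dr^2+a^2|dx|^2$. In particular, the completion $M$ adds a single point $o$, and $B(o,a)=\{r<a\}$.

A ball whose radius $a$ is small compared with its distance to $o$ lies in one of these annuli. So it has measure $\sim a^d$ and satisfies the $L^2$ Poincar\'e inequality, with a fixed enlargement on the right-hand side. Any other ball of radius $a$ contains such a ball of radius $\sim a$, and is contained in $B(o,Ca)$. The Poincar\'e inequality also holds on $B(o,a)$. Indeed, let $\bar f(x)$ be the mean of $f(\cdot,x)$ over $(a/2,a)$. The Euclidean inequality for radial functions gives
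$$\int_0^a|f(r,x)-\bar f(x)|^2r^{d-1}\,dr\le Ca^2\int_0^a|\partial_rf(r,x)|^2r^{d-1}\,dr,$$
and the oscillation of $\bar f$ is controlled by the Poincar\'e inequality on $\{a/2<r<a\}$. Thus $|B(y,a)|\sim a^d$ for all balls, and the weak scale-invariant Poincar\'e inequality holds.

The closure of $\int|\nabla f|^2\,d\mu$ on compactly supported Lipschitz functions is a strongly local regular Dirichlet form whose intrinsic distance is that of $M$. Let $L$ be its operator. For such a form on a complete space, doubling and the weak Poincar\'e inequality imply {\bf(UE)}, {\bf(HE)} and {\bf(SC)} with $\beta=2$; see Sturm \cite{St} and \cite[Section 1.2]{CKP}. Reverse doubling holds because $M$ is doubling and connected. A computation gives
$$L\big(u(t)e^{i(kx_1+x_2)}\big)=e^{2t}\big[-u''+(d-2)u'+v_ku\big]e^{i(kx_1+x_2)},\qquad v_k:=\frac{(k-\theta)^2+1}{A^2}.$$

\emph{Step 2: the twist.} Put $\theta=0$ for $t\le0$, and continue in stages. Suppose that a stage starts at a time $t_0$ with $\theta=0$. Choose a large even integer $n\ge t_0$. For $k=1,\dots,n$, let $\theta$ rise from $k-1$ to $k$ in one unit of time, arriving at time $t_k$, and then stay equal to $k$ for the time
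$$l_k:=2^{n-k}n^4.$$
After that, let $\theta$ descend to $0$ in $n$ units of time, arriving at time $T$. Let it stay $0$ until a time $T'\ge T+2$, chosen below, at which the next stage starts. Then $T\le3n+2^nn^4$, so that
\begin{equation}\label{time}
\nu_*(e^{-T})\le Cn.
\end{equation}
During the stage we have $v_k\le2n^2$ for $1\le k\le n$, and
$$\int_{t_k}^Tv_k\,dt\le A^{-2}\Big[\sum_{i=k}^n\big((i-k)^2+1\big)l_i+4n^3\Big]\le C_0A^{-2}l_k$$
with an absolute constant $C_0$. We fix $A$ once and for all so that $C_0A^{-2}\le\frac12(s-\frac d2)$.

\emph{Step 3: the test functions.} Fix an integer $m\ge s/2$, and let $n/2<k\le n$. Let $\gamma_k$ be the positive root of $\gamma^2+(d-2)\gamma=(k^2+1)/A^2$. For large $n$ we have $2m<\gamma_k\le2n$. Let $u$ solve $u''-(d-2)u'=v_ku$ on $[t_k,T']$, with $u(t)=e^{-\gamma_k(t-T)}$ on $[T,T']$. The function $\gamma:=-u'/u$ satisfies
$$\gamma'=\gamma^2+(d-2)\gamma-v_k.$$
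The right-hand side is negative at $\gamma=0$ and positive at $\gamma=2n$. So $\gamma$ stays in $[0,2n]$ as $t$ decreases from $T$, and $u$ is positive and nonincreasing. Since $d\ge3$, we have $\gamma\le\gamma'+v_k$. Therefore
\begin{equation}\label{growth}
\log u(t_k)=\int_{t_k}^T\gamma\,dt\le2n+\tfrac12(s-\tfrac d2)l_k.
\end{equation}

Let $\zeta$ be a standard cutoff supported in $[t_k,T']$ and equal to $1$ on $[t_k+1,T'-1]$, and put $f_k:=\zeta(t)u(t)e^{i(kx_1+x_2)}$. Then $\|f_k\|\le Ce^{-dt_k/2}u(t_k)$. The function $Lf_k$ is supported over the two end intervals of length one. There $v_k$ is constant, so $|u^{(i)}|\le C_in^iu$. Hence
$$\|L^mf_k\|\le n^C\big[e^{(2m-d/2)t_k}u(t_k)+e^{(2m-d/2)T'}u(T'-1)\big].$$
As $\gamma_k>2m$, we can choose $T'$ so large that the second term is smaller than the first for every $k$. By interpolation, $\|f_k\|_{H^s}\le n^Ce^{(s-d/2)t_k}u(t_k)$. On the other hand, for $B:=B(o,e^{-T})$, integration over $T\le t\le T+1$ gives $\|\chi_Bf_k\|\ge n^{-C}e^{-dT/2}$. By \eqref{growth} and $T-t_k\ge l_k\ge n^4$,
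\begin{equation}\label{large}
\|\chi_Bf_k\|\ge\Omega_n\,e^{-sT}\|f_k\|_{H^s},\qquad\Omega_n:=n^{-C}\exp\big(\tfrac12(s-\tfrac d2)n^4-2n\big)\to\infty.
\end{equation}
The $f_k$ are mutually orthogonal both in $L^2(B)$ and in $H^s$, because $L$ commutes with translations in $x_1$. So \eqref{large} holds on their span, which has dimension $n/2$.

\emph{Step 4: conclusion.} Suppose that the upper limit in the theorem is zero, and let $\ez>0$. At all late stages, Lemma \ref{nec} applies to $B$ with $r=e^{-T}$ and $R=\ez\nu_*(r)^{1/d}$. By \eqref{time}, it gives a space $Y$ with $\dim Y\le C\ez^dn$, which is less than $n/2$ if $\ez$ is small. So some $f\ne0$ in the span of the $f_k$ has $\chi_Bf\perp Y$. Then $\|\chi_Bf\|\le Ce^{-sT}\|f\|_{H^s}$, which contradicts \eqref{large} for large $n$.
\end{proof}

\subsection{Further remarks}

For the Laplacian on $\mathbb R^n$, Taylor polynomials show that $\mathbf{(T_\nu)}$ holds with $\nu\equiv1$. The same condition holds for the standard Laplacian on the Sierpi\'nski gasket. Indeed, a ball of radius $r$ is covered by boundedly many cells of side $\sim r$. The Dirichlet Green operator $G$ of such a cell has norm $O(r^\beta)$. On the cell, $f-G^mL^mf$ is multiharmonic of order $m$, and these functions form a space of dimension $3m$ \cite{SU}. For $f\in\Pi_tH$ the remainder $G^mL^mf$ has norm at most $C_m(r/t)^{\beta m}\|f\|$. Theorem \ref{crit} therefore gives orthonormal wavelets of any prescribed order on the gasket, with $\supp\psi_\lambda\subset B(x_\lambda,Cr_\lambda)$.

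Two points are not settled here. Theorem \ref{sharp} proves the optimality of the exponent $1/\kappa$ for integers $\kappa\ge3$, and we make no such claim for other values of $\kappa$. Nor do we claim that the factor $\omega$ is needed in the second assertion of Theorem \ref{main}(i).

\end{document}
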